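\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\title{Absolute continuity of stationary distributions of some\\
generalized Ornstein--Uhlenbeck processes\\ in base $e$ and other transcendental bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_{c,q,r}$ be the law of $\int_0^\infty c^{-N_{t-}}\,dY_t$, where $c>1$ and
$\{(N_t,Y_t)\}$ is a compound Poisson process whose jumps are $(1,0)$, $(0,1)$, $(1,1)$
with probabilities $p$, $q$, $r$. Lindner and Sato proved that this law is absolutely
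continuous for $q$ near $1$ and $r\le pq$ if $c^{-1}$ is a Peres--Solomyak number, as it is
for almost every $c$. It is shown here that $c^{-1}$ is such a number whenever $c$ satisfies
a Diophantine condition of exponent two, with no restriction on the size of $c$. The
condition holds for $c=e$, for $c=e^\gamma$ with $\gamma>0$ algebraic, and for $c=\pi$. In
these bases $\mu_{c,q,r}$ has a bounded continuous density for all $q$ near $1$ and all $r$.
Hence, for independent Poisson processes, $\int_0^\infty e^{-N_{t-}}\,dY_t$ passes from
continuous-singular to absolutely continuous as the ratio of the rates grows. The main step
is to prove that the squared distances of $x,xc,\ldots,xc^{n-1}$ from the integers have sum
at least a constant times $\log n$, uniformly in $x\in[1/4,c]$.
\end{abstract}

\section{Introduction}\label{sec1}

The stationary distributions of generalized Ornstein--Uhlenbeck processes are laws of
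integrals $\int_0^{\infty}e^{-\xi_{t-}}\,dL_t$, where $\{(\xi_t,L_t)\}$ is a bivariate L\'evy
process; see Lindner and Maller \cite{LM}. Whether such a law has a density is a delicate
question even when both components are Poisson processes. Let $\{(N_t,Y_t)\}$ be a compound
Poisson process with jumps $(1,0)$, $(0,1)$ and $(1,1)$, taken with probabilities $p$, $q$
and $r$. We assume $p+q+r=1$ and $p,q,r<1$, and put
\[
\mu_{c,q,r}=\mathcal L\biggl(\int_0^{\infty}c^{-N_{t-}}\,dY_t\biggr),\qquad c>1.
\]
If $\{N_t\}$ and $\{Y_t\}$ are independent with rates $a$ and $b$, then $r=0$ and
$q=b/(a+b)$. The base $c=e$ is the one in which $\{\xi_t\}$ is itself a Poisson process.
It was considered by Kondo, Maejima and Sato \cite{KMS}.

Lindner and Sato \cite{LS} studied the whole family, starting from the formula
\begin{equation}\label{cf}
\widehat\mu_{c,q,r}(z)=\prod_{j=0}^\infty\widehat\rho_{q,r}(c^{-j}z),\qquad
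\widehat\rho_{q,r}(z)=\frac{p+re^{iz}}{1-qe^{iz}}.
\end{equation}
By a theorem of Wolfe \cite{Wo}, $\mu_{c,q,r}$ is either continuous-singular or absolutely
continuous. Singularity is obtained in \cite{LS} when the entropy $H(\rho_{q,r})$ is less than
$\log c$, and when $c$ is a Pisot--Vijayaraghavan (P.V.) number (see also
Example~\ref{ex2} below). Absolute continuity is obtained under a hypothesis introduced by
Watanabe \cite{Wa}. One calls $c^{-1}$ a \emph{Peres--Solomyak (P.S.) number} if, for some
$p_0\in(1/2,1)$, some power of
\[
\prod_{j=0}^\infty\bigl|p_0+(1-p_0)e^{ic^{-j}z}\bigr|
\]
is integrable on $\R$. For such $c$, Theorem 3.2 of \cite{LS} gives a bounded continuous
density when $q$ is near $1$ and either $r\le pq$ or $p=0$. Almost every $c$ has this property,
but no instance was available in \cite{LS}. For $c=e$, only singular cases were found there.

Much has since been learned about Bernoulli convolutions and other self-similar measures.
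The Erd\H os--Kahane argument (see \cite{PSS}) already shows that the numbers which are not
P.S.\ form a set of Hausdorff dimension zero. For finitely many digits, Shmerkin and
Solomyak \cite{SS} proved absolute continuity above the entropy threshold outside a set of
bases of dimension zero. These arguments do not tell whether a given base is exceptional.
Individual algebraic bases were treated by Varj\'u \cite{V1} and by Kittle and Kogler \cite{KK}.
Cheng, Fang, Ma and Zhang \cite{CFMZ} have now found the exact criterion for Bernoulli
convolutions in every algebraic base in $(1,2)$ other than a Salem number, and they describe
several concurrent works. For individual transcendental bases, Breuillard and Varj\'u \cite{BV}
and Varj\'u \cite{V2} proved that Bernoulli convolutions have full dimension, which does not
imply absolute continuity. The preprint \cite{OA} characterizes the singular unbiased
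Bernoulli convolutions by an infinite approximation condition. None of these results decides
whether $\mu_{e,q,r}$ is absolutely continuous for even one pair $(q,r)$. We show that it is
so for all $q$ near $1$.

Section \ref{sec2} reduces the question to arithmetic. Write $\|y\|$ for the distance from
$y$ to $\Z$, and let
\[
\Phi(n)=\min_{1/4\le x\le c}\ \sum_{j=0}^{n-1}\|xc^j\|^2 .
\]
For every $c>1$, we show that $c^{-1}$ is a P.S.\ number if and only if $\Phi(n)$ grows at
least like $\log n$. In that case $\mu_{c,q,r}$ has a bounded continuous density for $q$ near $1$
and every $r$. In the opposite case $\mu_{c,q,r}$ is continuous-singular whenever $p\ne r$.
The proof of the last statement adapts a theorem of Kittle and Kogler \cite{KK}.

Section \ref{sec3} contains the main result, Theorem \ref{main}. Pisot's theorem
\cite{Pi} says that $c$ is a P.V.\ number if $\sum_{j\ge0}\|xc^j\|^2<\infty$ for some real $x\ne0$,
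but it gives no rate of divergence. Logarithmic rates for algebraic bases are found in
Bufetov and Solomyak \cite{BS} and Gao and Yip \cite{GY}, where the minimal polynomial of
$c$ is used. We obtain the logarithmic rate whenever algebraic integers of degree $d$ and of Mahler
measure near $c$ stay at distance $\exp(-d^2(\log d)^{O(1)})$ from $c$. By estimates of
Nesterenko and Waldschmidt \cite{NW}, this covers $e$ and $\pi$. Thus $1/e$ and $1/\pi$ are P.S.\
numbers.

The proof begins with the Hankel determinants of Pisot and Kronecker and with Salem's
argument for the closedness of the set of P.V.\ numbers (see \cite{Sa}). These show that, if
$\sum\|xc^j\|^2$ is small over a long range of $j$, then the integers nearest to $xc^j$ obey a
linear recurrence with roots near $c$ and $1/c$. The known transcendence measures are too weak to
exclude this. Our additional step is to run the recurrence backward from the index $\ell$
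at which it sets in. If the range ends at $D\ell$, then the numbers $\|xc^{\ell-i}\|$ imitate
another sequence $\|yc^i\|$ for almost $\min\{\ell,D\}$ steps. They therefore contribute about
$\Phi(D)$ if $D$ is not much larger than $\ell$, and this makes up for the range in which
nothing was gained. The exponent two is exactly what keeps $D$ that small.

The result falls short of the statement that one would most like to have, namely that
$H(\rho_{q,r})>\log c$ implies absolute continuity for every transcendental $c$. Our threshold
for $q$ is not computed and is not claimed to be sharp. Salem numbers, and transcendental
numbers that violate the Diophantine condition, are not covered by Theorem \ref{main}.

In what follows, $|B|$ is the Lebesgue measure of a set $B$. The Mahler measure $M(P)$ of a
monic polynomial $P$ is the product of $\max\{1,|\theta|\}$ over its roots $\theta$. For an
algebraic integer $\beta$, $M(\beta)$ is that of its minimal polynomial. The shift on sequences
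is denoted by $\sigma$, so that $(\sigma K)_j=K_{j+1}$. The letter $C$ stands for positive constants
that may change from line to line and, unless stated otherwise, depend only on $c$.

\section{Necessary and sufficient conditions for absolute continuity}\label{sec2}

In this section $c>1$ is arbitrary. We determine when the family $\mu_{c,q,r}$, $p\neq r$, has
absolutely continuous members.

\begin{theorem}\label{crit}
The following conditions are equivalent:
\begin{itemize}
\item[\textup{(i)}] $c^{-1}$ is a P.S.\ number.
\item[\textup{(ii)}] $\liminf_{n\to\infty}\Phi(n)/\log n>0$.
\item[\textup{(iii)}] There is $q_0<1$ such that $\mu_{c,q,r}$ has a bounded continuous density
for all $q\ge q_0$ and all $r$.
\item[\textup{(iv)}] $\mu_{c,q,r}$ is absolutely continuous for some $(q,r)$ with $p\ne r$.
\end{itemize}
\end{theorem}

Each condition will be compared with the finiteness of
\[
I(A)=\int_{\R}\exp\Biggl(-A\sum_{j=0}^\infty\sin^2(\pi c^{-j}z)\Biggr)dz,\qquad A>0.
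\]

\begin{lemma}\label{integ}
Condition \textup{(ii)} holds if and only if $I(A)<\infty$ for some $A$.
\end{lemma}

\begin{proof}
Suppose that $I(A)<\infty$, and let $x$ attain the minimum in $\Phi(n)$. The intervals
$(xc^k,xc^k+(c-1)/4)$, $0\le k<n$, are disjoint. On each of them the sum in the definition of
$I(A)$ is at most $\pi^2\Phi(n)+C$. Hence
$I(A)\ge \frac14(c-1)n\exp(-A\pi^2\Phi(n)-AC)$, which gives (ii).

Conversely, assume (ii), and put $F_{s,t}(x)=\sum_{s\le j<t}\sin^2(\pi xc^j)$. There is $\eta>0$
such that
\begin{equation}\label{low}
F_{0,n}(x)\ge20\eta\log n\qquad\text{for $x\in[1,c]$ and all large $n$.}
\end{equation}
For $A\ge1$ define
\[
Z_n(A)=c^n\int_1^ce^{-AF_{0,n}(x)}\,dx,\qquad
S_n(A)=\max_{0\le k\le n}\ \sup_{y\in\R}\ c^k\int_y^{y+1}e^{-AF_{0,k}(x)}\,dx .
\]
Both decrease in $A$, and $S_n(A)\ge1$. The substitution $z=xc^n$ gives
$I(A)\le2+2\sum_{n\ge0}Z_n(A)$.

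\emph{Step 1: Elementary bounds.}
The function $G=e^{-AF_{0,k}}$ is the characteristic function of a symmetric compound Poisson
law, and $(1-|x|)_+$ has a nonnegative Fourier transform. Therefore
\[
\int_y^{y+1}G\,dx\le2\int(1-|x-y-\tfrac12|)_+G\,dx\le2\int(1-|x|)_+G\,dx\le4\int_0^1G\,dx.
\]
Cutting $[0,1]$ at $c^{-1},\ldots,c^{-k}$ and rescaling, we obtain
\begin{equation}\label{SZ}
S_n(A)\le4\Bigl(1+\sum_{k<n}Z_k(A)\Bigr).
\end{equation}
Cover an interval of length at most $c$ by consecutive intervals $J$ of length $c^{-s}$. The
oscillation of $F_{0,s}$ on each $J$ is at most $C$. This gives the first of the inequalities
\begin{equation}\label{cells}
\sum_J\sup_Je^{-AF_{0,s}}\le e^{CA}S_s(A),\qquad
c^N\int_{J'}e^{-AF_{u,N}}\,dx\le S_{N-u}(A).
\end{equation}
The second holds, by scaling, for $u\le N$ and every interval $J'$ of length $c^{-u}$. Taking $u=s$, we get
\begin{equation}\label{sub}
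\max\{Z_N(A),S_N(A)\}\le e^{CA}S_n(A)^2\qquad\text{for }N\le2n.
\end{equation}

\emph{Step 2: The points at which $F_{0,N}$ is small.}
Let $N$ be large, $L=\lceil\sqrt N\,\rceil$, $h=\eta\log N$, and
$\Omega=\{x\in[1,c]:F_{0,N}(x)\le\sqrt N/4\}$. The range $[N/2,N)$ contains at least $\sqrt N/4$
disjoint blocks of $L$ consecutive integers. So each $x\in\Omega$ has $F_{u,u+L}(x)\le1$ for some
integer $u\in[N/2,N-L]$. Since $F_{0,u}(x)\ge h$ by \eqref{low}, there is $s\in[0,u)$ such that $x$ lies in
\[
\Omega_{s,u}=\{x\in[1,c]:\ h\le F_{s,u}(x)\le h+1,\ F_{u,u+L}(x)\le1\}.
\]
We claim that $J\cap\Omega_{s,u}$ has diameter at most $c^{-u}$ for every interval $J$ of length
$c^{-s}$. Otherwise it contains $x,x'$ with $x-x'=yc^{-v}$, where $y\in[1,c)$ and $v$ is an integer in $[s,u]$.
By \eqref{low} and the inequality $\sin^2(\alpha-\alpha')\le2\sin^2\alpha+2\sin^2\alpha'$,
\[
10h\le F_{0,L}(y)\le F_{s,u+L}(x-x')\le4(h+2).
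\]
This is false for large $N$, and the claim follows. Now write $F_{0,N}=F_{0,s}+F_{s,u}+F_{u,N}$,
apply \eqref{cells}, and sum over $s$ and $u$. The result is
\begin{equation}\label{cheap}
c^N\int_\Omega e^{-AF_{0,N}}\,dx\le N^{2-\eta A}e^{CA}S_N(A)^2 .
\end{equation}

\emph{Step 3: Induction.}
Put $A_k=(2-1/k)A$, and let $2^k<N\le2^{k+1}$. Use \eqref{cheap} with $A_k$ in place of $A$
on $\Omega$, and use $F_{0,N}>\sqrt N/4$ on $[1,c]\setminus\Omega$. Together with \eqref{sub}, this yields
\[
Z_N(A_{k+1})\le e^{CA}\biggl(N^{2-\eta A}+\exp\Bigl(-\frac{A\sqrt N}{4k(k+1)}\Bigr)\biggr)
S_{2^k}(A_k)^4 .
\]
Hence there is $k_0$, independent of $A\ge1$, such that
\begin{equation}\label{rec}
Z_N(A_{k+1})\le N^{2-\eta A/2}S_{2^k}(A_k)^4\qquad\text{for }k\ge k_0,\ 2^k<N\le2^{k+1}.
\end{equation}
Let $\Sigma=4(2+\sum_{n\le2^{k_0}}c^{n+1})$, and choose $A$ so large that
$N^{2-\eta A/2}\Sigma^4\le N^{-2}$ for all $N\ge2$. Since $Z_n\le c^{n+1}$, induction on $k\ge k_0$
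using \eqref{SZ} and \eqref{rec} shows that $S_{2^k}(A_k)\le\Sigma$ and that
$Z_N(A_{k+1})\le N^{-2}$ for $2^k<N\le2^{k+1}$. Thus $I(2A)<\infty$.
\end{proof}

The next lemma is Theorem 1.1 of Kittle and Kogler \cite{KK} when $q=0$. For $q>0$ the law
has unbounded support, so we give a version of their reverse H\"older argument that covers it.

\begin{lemma}\label{Lp}
If $\mu_{c,q,r}$ is absolutely continuous, then its density belongs to $L^s(\R)$ for some $s\in(1,2]$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\mu=\mu_{c,q,r}$. Let $X=\int_0^\infty c^{-N_{t-}}\,dY_t$.
Let $a_k$ and $s_k$ be the values of $\int_0^tc^{-N_{u-}}\,dY_u$ and $c^{-N_t}$ at the $k$th jump time
of $\{(N_t,Y_t)\}$, with $a_0=0$ and $s_0=1$. Then $|a_{k+1}-a_k|\le s_k$ and
$s_k/c\le s_{k+1}\le s_k$. Given the first $k$ jumps, $(X-a_k)/s_k$ has law $\mu$.

Let $\eta\in(0,1)$, let $U$ be open with $|U|<\eta$, and put
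\[
h(x,s)=\int_U\frac{s\,dy}{s^2+(y-x)^2},\qquad\tau=\inf\{k:h(a_k,s_k)\ge\eta\}.
\]
Then $\tau\ge1$. Almost surely on $\{X\in U\}$ we have $h(a_k,s_k)\to\pi$, and so $\tau<\infty$.
One jump multiplies $h(a_k,s_k)$ by at most $C$. Hence, if $\tau<\infty$, the integral of
$(1+y^2)^{-1}$ over $(U-a_\tau)/s_\tau$ is at most $C\eta$. Since $\mu$ is absolutely continuous, we can
fix $\eta$ so that every set with this property has $\mu$-measure at most $1/4$. Thus
$\mu(U)\le\Pr(\tau<\infty)/4$.

Choose $R$ with $\mu([0,R])\ge1/2$. Given $\tau<\infty$, with probability at least $1/2$ we have
$|X-a_\tau|\le Rs_\tau$, and then $\sup_sh(X,s)\ge\eta/C$. By the Hardy--Littlewood maximal
inequality, the set $\{x:\sup_sh(x,s)\ge\eta/C\}$ has Lebesgue measure at most $C'|U|$, for a constant $C'>1$.
By outer regularity, $\omega(t)=\sup\{\mu(B):|B|<t\}$ therefore satisfies
$\omega(t)\le\omega(C't)/2$ for $t\le\eta$. Iteration gives $\mu(B)\le C|B|^\alpha$ for all Borel
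sets $B$, with some $\alpha\in(0,1)$. If $g$ is the density, the choice $B=\{g>t\}$ gives
$|B|\le Ct^{-1/(1-\alpha)}$. So $g\in L^s$ for $1<s<1/(1-\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
For $p_0\in(1/2,1)$, the function $-\log|p_0+(1-p_0)e^{2\pi iy}|$ lies between two positive multiples of
$\sin^2\pi y$. So (i) means that $I(A)<\infty$ for some $A$, and Lemma \ref{integ} shows that (i) and
(ii) are equivalent. By \eqref{cf} and the concavity of the logarithm,
\[
|\widehat\rho_{q,r}(2\pi y)|\le\Bigl(1+\frac{4q}{(1-q)^2}\sin^2\pi y\Bigr)^{-1/2}
\le\exp\Bigl(-\sin^2(\pi y)\log\frac{1+q}{1-q}\Bigr).
\]
If $I(A)<\infty$, then $\widehat\mu_{c,q,r}$ is integrable as soon as $(1+q)/(1-q)\ge e^A$. Thus
(i) implies (iii). Taking $r=0$ shows that (iii) implies (iv).

Assume (iv). Since $p\ne r$, the function $|\widehat\rho_{q,r}(2\pi y)|$ is smooth, positive and periodic,
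with maximum $1$ at $y=0$. It is therefore at least $\exp(-A'\sin^2\pi y)$ for some $A'$. By
Lemma~\ref{Lp} and the Hausdorff--Young inequality, $|\widehat\mu_{c,q,r}|^k$ is integrable for some $k$.
Hence $I(kA')<\infty$, which is (i).
\end{proof}

\begin{example}\label{ex2}
The restriction $p\ne r$ in (iv) is needed. If $p=r$, then
$\widehat\rho_{q,r}(z)=\frac{1+e^{iz}}2\cdot\frac{1-q}{1-qe^{iz}}$. For $c=2$ the uniform law on $[0,2]$ is
then a convolution factor of $\mu_{2,q,r}$. So this law is absolutely continuous, although
$\Phi\equiv0$. This case has to be excepted from Theorem 3.1 of \cite{LS} as well.
\end{example}

\section{Absolute continuity in transcendental bases}\label{sec3}

We say that $c>1$ satisfies \emph{condition} (D) if there is $C_0\ge1$ such that
\begin{equation}\label{D}
|c-\beta|\ge\exp\bigl(-C_0d^2(\log3d)^{C_0}\bigr)
\end{equation}
for every $d\ge1$ and every real algebraic integer $\beta$ of degree $d$ with $M(\beta)\le c+1/C_0$.
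The choice $\beta=c$ shows that P.V.\ numbers and Salem numbers do not satisfy (D).

\begin{theorem}\label{main}
Assume that $c>1$ satisfies condition \textup{(D)}. Then the following hold:
\begin{itemize}
\item[\textup{(a)}] $\liminf_{n\to\infty}\Phi(n)/\log n>0$, and $c^{-1}$ is a P.S.\ number.
\item[\textup{(b)}] There is $q_0=q_0(c)<1$ such that $\mu_{c,q,r}$ has a bounded continuous density for
all $q\ge q_0$ and all $r$.
\item[\textup{(c)}] There is $b_0=b_0(c)<\infty$ with the following property. Let $\{N_t\}$ be a Poisson
process of rate $a$, and let $\{Y_t\}$ be any independent L\'evy process whose L\'evy measure has total
mass greater than $b_0a$. If $\int_0^\infty c^{-N_{t-}}\,dY_t$ converges, then its law has a bounded
continuous density.
\end{itemize}
Condition \textup{(D)} is satisfied by $c=e^\gamma$ for every real algebraic $\gamma>0$, by every
transcendental $c>1$ that is algebraic over $\Q(\pi)$, and by every algebraic $c>1$ that is neither a
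P.V.\ number nor a Salem number.
\end{theorem}

We prepare three lemmas. The first is a variant of Salem's proof that the set of P.V.\ numbers is closed
\cite[Chapter II]{Sa}.

\begin{lemma}\label{recip}
Suppose that $c>1$ is not a P.V.\ number. Then there is $\eta>0$ such that every real algebraic integer
$\beta$ with $|\beta-c|\le\eta$ and $M(\beta)\le c+\eta$ is conjugate to $1/\beta$.
\end{lemma}

\begin{proof}
If not, there are real algebraic integers $\beta_k\to c$ with $M(\beta_k)\to c$ whose minimal polynomials
$P_k$ do not vanish at $1/\beta_k$. Put $Q_k(z)=z^{\deg P_k}P_k(1/z)$. Then $Q_k(0)=1$, and $Q_k$ is coprime
to $P_k$. The function $u_k=\pm P_k/Q_k$ is nonconstant, has integer Taylor coefficients, and has modulus
$1$ on the unit circle. Choose the sign so that $u_k(0)\ge1$.

Let $B_k$ be the Blaschke product formed with the poles of $u_k$ in the unit disk, normalized by
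$B_k(0)=1/M(\beta_k)$. Write $B_k=b_{\beta_k}\widetilde B_k$, where $b_t(z)=(1-tz)/(t-z)$. In the Hardy space
$H^2$ we have $\|\widetilde B_k-1\|_{H^2}^2=2-2\beta_k/M(\beta_k)\to0$, so $B_k\to b_c$ in $H^2$. The functions
$g_k=u_kB_k$ are inner. Along a subsequence they converge weakly in $H^2$ to some $g$ with $|g|\le1$. The
function $u=g/b_c$ has integer Taylor coefficients, and $u(0)\ge1$.

If $g(1/c)\ne0$, then $u(z)-x/(1-cz)$ is bounded and holomorphic in the disk for some real $x\ne0$. Hence
$\sum_{j\ge0}\|xc^j\|^2<\infty$, contrary to Pisot's theorem. So $g(1/c)=0$, and $u$ is holomorphic with
$|u|\le1$. This forces $u\equiv1$ and $g=b_c$. As $g_k$ and $g$ have norm $1$, we get $g_k\to b_c$ in
norm, and thus $(u_k-1)B_k\to0$ in $H^2$. But the first nonzero Taylor coefficient of $(u_k-1)B_k$ has
modulus at least $1/M(\beta_k)$, a contradiction.
\end{proof}

From now on $c$ satisfies (D), with $C_0$ fixed. For $x\in[1/4,c]$ and $j\in\Z$ write
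\[
xc^j=K_j+\eps_j,\qquad K_j\in\Z,\quad|\eps_j|\le\tfrac12,\qquad E(s,t)=\sum_{s\le j<t}\eps_j^2 .
\]
We use a small constant $\eps_*\in(0,1/4]$ and a large integer $D_0$, chosen in this order and depending only on $c$. The
constants $C$, and those implied by $O(\cdot)$, do not depend on $D_0$ or $x$. We enlarge $D_0$ finitely many times
without further comment. The next two lemmas concern positive integers $n$ and $N$ such that
\begin{equation}\label{quiet}
N\ge D_0n,\qquad E(n,N)\le\eps_* .
\end{equation}

\begin{lemma}\label{recur}
Assume \eqref{quiet}. Then there is a linear recurrence sequence of integers $(K_j^*)_{j\in\Z}$ with
$K_j^*=K_j$ for $2n\le j\le N/2$. Its minimal polynomial has degree $d\le n$ and is of the form
\[
R(z)=(z-\beta)(z-\beta^{-1})R_0(z),\qquad \beta\in\R,\quad|\beta-c|\le c^{-N/5},
\]
where $|R_0(0)|=1$ and all roots of $R_0$ have modulus in $[c^{-1/3},c^{1/3}]$. Moreover,
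\begin{equation}\label{Nd}
N\le Cd^2(\log3d)^{C_0}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: A recurrence.}
Let $H_m=\det(K_{n+i+j})_{0\le i,j\le m}$ for $0\le m<(N-n)/2$, and let $H_{-1}=1$. Subtract from each row after
the first $c$ times the original preceding row. The new rows have Euclidean norm at most $(1+c)\sqrt{\eps_*}$, so
Hadamard's inequality gives
\begin{equation}\label{Had}
|H_m|\le Cc^{n+m}\bigl((1+c)\sqrt{\eps_*}\bigr)^m .
\end{equation}
Fix $\eps_*$ so that the right-hand side is less than $1$ whenever $m\ge n\ge1$. Then $H_m=0$ for
$n\le m<(N-n)/2$.

Let $\delta\le n$ be the least index with $H_\delta=\cdots=H_n=0$. Since $H_{\delta-1}\ne0$, there is a monic
$P\in\Q[z]$ of degree $\delta$ such that $L_j=(P(\sigma)K)_j$ vanishes for $n\le j<n+\delta$. If $L_j=0$ for
$n\le j<n+m$, where $m\ge\delta$, then column operations give Kronecker's identity
$H_m=\pm H_{\delta-1}L_{n+m}^{m-\delta+1}$. By induction, $L_j=0$ for $n\le j\le N/2$. In particular
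$\delta\ge1$, because $K_{\lfloor N/2\rfloor}\ne0$.

\emph{Step 2: Integrality.}
Let $\Lambda_t\subset\Z^\delta$ be generated by the vectors $(K_j,\ldots,K_{j+\delta-1})$, $n\le j\le t$. For
$t=n+\delta-1$ its index is $|H_{\delta-1}|$, which is at most $C^n$ by \eqref{Had}. Each later strict inclusion
$\Lambda_t\subsetneq\Lambda_{t+1}$ at least halves the index. So $\Lambda_{t+1}=\Lambda_t$ for some $t$ with
$n+\delta-1\le t\le Cn\le N/2$. The companion matrix of $P$ maps this lattice into itself, and hence $P\in\Z[z]$.

After removing the powers of $z$ from $P$, we can extend $(K_j)_{2n\le j\le N/2}$ to a two-sided rational solution
$K^*$ of the recurrence. Its minimal polynomial $R$ divides $P$. Thus $R$ is monic in $\Z[z]$, of degree
$d\in[1,n]$, and $R(0)\ne0$. By minimality, all the matrices $\mathcal H_s=(K^*_{s+i+j})_{0\le i,j<d}$ are
invertible.

\emph{Step 3: The roots.}
For $2n\le s\le N/4$, the integer matrix $\mathcal H_s$ differs from the rank one matrix $(xc^{s+i+j})$ by a
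matrix whose rows have norm at most $1$. Expanding by rows, we see that all minors of $\mathcal H_s$ have modulus at most
$C^nc^s$. Since $|\det\mathcal H_{2n}|\ge1$, Jacobi's formula bounds all minors of $\mathcal H_{2n}^{-1}$ by $C^n$.
Now $\mathcal H_s\mathcal H_{2n}^{-1}$ is the $(s-2n)$th power of the companion matrix of $R$. By the
Cauchy--Binet formula its minors are at most $C^nc^s$, and a bound of the same form holds for the spectral radii of its
exterior powers. Hence $M(R)^{s-2n}\le C^nc^s$. With $s=\lfloor N/4\rfloor$ we obtain
\begin{equation}\label{MR}
M(R)\le c\,e^{C/D_0}.
\end{equation}
For the same $s$ we have $xc^sR(c)=(R(\sigma)\eps)_s$. The absolute values of the coefficients of $R$ have sum at most
$2^dM(R)$, so $|R(c)|\le C^nc^{-N/4}$. By \eqref{MR}, at most one root of $R$, counted with multiplicity, has modulus
greater than $c^{2/3}$. The other roots are at distance at least $c-c^{2/3}$ from $c$. It follows that there is exactly
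one such root $\beta$, that it is real, and that $|\beta-c|\le C^nc^{-N/4}\le c^{-N/5}$.

Since $M(\beta)\le M(R)$, we can apply \eqref{D}, and this gives \eqref{Nd}. By Lemma \ref{recip}, $1/\beta$ is a conjugate
of $\beta$, so $\beta$ is a unit. We also have $M(R)/\beta<\min\{2,c^{1/3}\}$. The other irreducible factors of $R$
therefore have constant term $\pm1$. Thus $|R(0)|=1$, and $K^*_j\in\Z$ for all $j$. Finally,
$|R_0(0)|=1$ and $M(R_0)\le c^{1/3}$ give the bounds on the roots of $R_0$.
\end{proof}

The next lemma is the central one. It shows that a long range in which the $\eps_j$ are small is preceded by a
range in which they are not.

\begin{lemma}\label{back}
Assume \eqref{quiet}. Then there is an integer $\ell$ with $1\le\ell<2n$ and
\begin{equation}\label{Nl}
N\le C\ell^2(\log3\ell)^{C_0}
\end{equation}
that has the following property. Put $D=N/\ell$. If $E(\ell,N)\le\log D$, then
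\begin{equation}\label{gain}
E(\ell-m+1,\ell+1)^{1/2}\ge\Phi(m)^{1/2}-\frac1{\log D}
\end{equation}
for every integer $m$ with $1\le m\le\min\{\ell,D/(\log D)^4\}$.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{recur}. By \eqref{Nd} we may assume $d\ge4$, and we put $d_0=d-2$. We have $K_j=0$ for all
sufficiently negative $j$, while $K^*$ cannot vanish at $d$ consecutive indices. So there is a largest
$\ell<2n$ with $K^*_\ell\ne K_\ell$. Write
\[
K_j^*=x^*\beta^j+y\beta^{\ell-j}+w_j,\qquad R_0(\sigma)w=0,
\]
with real $x^*$, $y$ and $w_j$. The term $y\beta^{\ell-j}$ will supply the sequence $yc^i$, and our task is to show that
$w$ is small just before $\ell$. Note that $|R_0(\beta^{\pm1})|$ lies between $C^{-d}$ and $C^d$, and that the absolute
values of the coefficients of $R_0$ have sum at most $C^d$.

\emph{Step 1: Comparison of $K^*$ with $K$.}
For $2n\le j\le N/6$ we have $K^*_j=x\beta^j+O(1)$. Apply $(\sigma-\beta^{-1})R_0(\sigma)$ at the index
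$\lfloor N/6\rfloor-d$. This gives $|x^*-x|\le C^nc^{-N/6}\le c^{-N/7}$, and consequently
\begin{equation}\label{diff}
K^*_j-K_j=\eps_j+y\beta^{\ell-j}+w_j+O(N^{-2})\qquad\text{for all }j\le N/8 .
\end{equation}
The left-hand side vanishes for $\ell<j\le N/8$. Applying $R_0(\sigma)$ at the index $\ell+1$, we get $|y|\le C^d$.
Hence $w_j=-\eps_j+O(N^{-2})$ for $N/32\le j\le N/8$, and
\begin{equation}\label{wsmall}
\sum_{N/32\le j\le N/8}w_j^2\le1 .
\end{equation}

\emph{Step 2: The Hankel determinant of $w$.}
Let $\omega_j=(w_j,\ldots,w_{j+d_0-1})^{\mathsf T}$. Then $\omega_{j+1}=T\omega_j$, where $T$ is the companion matrix of
$R_0$ and $|\det T|=1$. So $W=|\det(w_{s+i+j})_{0\le i,j<d_0}|$ does not depend on $s$.

The matrix $\mathcal H_\ell$ represents the bilinear form $(P,Q)\mapsto((PQ)(\sigma)K^*)_\ell$ on polynomials of degree less
than $d$. In the coordinates $(P\bmod R_0,P(\beta),P(\beta^{-1}))$ this form is block diagonal, with blocks
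$(w_{\ell+i+j})$, $x^*\beta^\ell$ and $y$. The determinant of the change of coordinates is computed on the basis
$1,\ldots,z^{d_0-1},R_0,zR_0$. We find
\[
1\le|\det\mathcal H_\ell|=W\,|x^*y|\,\beta^\ell(\beta-\beta^{-1})^2R_0(\beta)^2R_0(\beta^{-1})^2\le C^d\beta^\ell W .
\]
By \eqref{wsmall}, there are $2d$ consecutive indices on which $\sum w_j^2\le Cd/N\le C/D_0$. Hadamard's inequality
then gives $W\le(C/D_0)^{d/4}$. For large $D_0$, the two bounds on $W$ imply
\[
\ell\ge d\qquad\text{and}\qquad W\ge C^{-\ell}.
\]
In particular, \eqref{Nl} follows from \eqref{Nd}.

\emph{Step 3: A bound for each $w_s$ by the later terms.}
For $L\ge d_0$, let $G_{s,L}=\sum_{j=s}^{s+L-1}\omega_j\omega_j^{\mathsf T}$. This matrix is positive definite, and its determinant
$\Gamma_L$ does not depend on $s$, again because $|\det T|=1$. We have $\Gamma_{d_0}=W^2\ge C^{-\ell}$. For
$L\le N/16$ and $s=\lceil N/32\rceil$, the diagonal entries of $G_{s,L}$ are at most $1$ by \eqref{wsmall}, so
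$\Gamma_L\le1$. Hence some $L$ with $d_0\le L<N/16$ satisfies
\[
\Gamma_{L+1}/\Gamma_L\le1+\theta,\qquad\theta=C\ell/N=C/D .
\]
Here $\theta$ is as small as we wish, since $D\ge D_0/2$. For every $s\in\Z$ we have
$G_{s,L+1}=G_{s+1,L}+\omega_s\omega_s^{\mathsf T}$, and so
$\Gamma_{L+1}/\Gamma_L=1+\omega_s^{\mathsf T}G_{s+1,L}^{-1}\omega_s$. Let $e_1$ be the first unit vector. The Cauchy--Schwarz
inequality gives
\[
w_s^2\le\bigl(\omega_s^{\mathsf T}G_{s+1,L}^{-1}\omega_s\bigr)\bigl(e_1^{\mathsf T}G_{s+1,L}e_1\bigr)
\le\theta\sum_{j=s+1}^{s+L}w_j^2 .
\]
With $V_s=\sum_{s\le j\le N/8}w_j^2$, it follows that
\begin{equation}\label{pred}
w_s^2\le\theta V_{s+1},\qquad V_s\le(1+\theta)V_{s+1}\qquad\text{for }s\le\ell+1 .
\end{equation}

\emph{Step 4: Going backward.}
Suppose that $E(\ell,N)\le\log D$, and let $V=V_{\ell+1}$. By \eqref{diff} for $j>\ell$, and by \eqref{pred} for $s=\ell+1$,
\[
\sqrt V\le\sqrt{\log D}+C|y|+1,\qquad|y|\le C\bigl(1+\sqrt{\theta V}\bigr).
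\]
Since $\theta$ is small, $V\le C\log D$. Let $m$ be as in the statement. Then $m\theta\le1$, and \eqref{pred} yields
\begin{equation}\label{wback}
w_s^2\le C\,\frac{\log D}D\qquad\text{for }\ell-m<s\le\ell+1 .
\end{equation}
The left-hand side of \eqref{diff} is a nonzero integer for $j=\ell$ and is zero for $j=\ell+1$. As $|\eps_j|\le1/2$, we
conclude from \eqref{wback} that $1/4\le|y|\le c$. For $0\le i<m$ we have $|\beta^i-c^i|\le N^{-2}$, because $m\le\ell<2n$. So
\eqref{diff} with $j=\ell-i$ gives
\[
\|yc^i\|\le|\eps_{\ell-i}|+|w_{\ell-i}|+CN^{-2}.
\]
By Minkowski's inequality and \eqref{wback},
\[
\Phi(m)^{1/2}\le E(\ell-m+1,\ell+1)^{1/2}+C(\log D)^{-3/2},
\]
which proves \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The function $\Phi$ is nondecreasing. If it were bounded, compactness of $[1/4,c]$ would give an $x$ with
$\sum_{j\ge0}\|xc^j\|^2<\infty$, and $c$ would be a P.V.\ number. So there is $n_1\ge3$ with $\Phi(n_1)\ge1$. Put
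\[
\psi(t)=\log t+\sqrt{\log t},\qquad\kappa=\frac{\eps_*}{4\log D_0}.
\]
The second term of $\psi$ will absorb the logarithmic factor in \eqref{Nl}. We use the elementary inequalities
\begin{align}
\psi(tu)&\le\psi(t)+2\log u&&(t\ge3,\ u\ge1),\label{psi1}\\
\psi(t)+\psi(u)&\ge\psi(tu)+\tfrac12\sqrt{\log u}&&(t\ge u\ge3).\label{psi2}
\end{align}
We prove by induction that $\Phi(N)\ge\kappa\psi(N)$ for all $N\ge n_1$. For $n_1\le N\le D_0^2$ this holds because
$\kappa\psi(N)\le\eps_*\le1$. Let $N>D_0^2$, $x\in[1/4,c]$ and $n=\lfloor N/D_0\rfloor$. We have to show that
$E(0,N)\ge\kappa\psi(N)$.

\emph{Case} 1: $E(n,N)>\eps_*$. Since $n\ge n_1$ and $N/n\le D_0^2$, the induction hypothesis and \eqref{psi1} give
$E(0,N)\ge\kappa\psi(n)+\eps_*\ge\kappa\psi(N)$.

In the remaining cases \eqref{quiet} holds, and we take $\ell$ and $D$ from Lemma \ref{back}. Both are as large as we wish when
$D_0$ is large, by \eqref{Nl} and the inequality $D\ge D_0/2$.

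\emph{Case} 2: $E(\ell,N)>\log D$. Then $E(0,N)\ge\kappa\psi(\ell)+\log D\ge\kappa\psi(N)$ by \eqref{psi1}.

\emph{Case} 3: $E(\ell,N)\le\log D$. Put $\ell'=\lceil\ell/2\rceil$ and $m=\lfloor D/(\log D)^{C_0+4}\rfloor$. We claim that
$m\le\ell/2$. This is clear if $D\le\ell$. If $D>\ell$, it follows from \eqref{Nl}, which then gives
$D\le C\ell(\log3D)^{C_0}$. Thus $n_1\le m\le\ell'<N$, and the ranges $[0,\ell')$ and $[\ell-m+1,\ell]$ are disjoint. By
\eqref{gain} and the induction hypothesis,
\[
E(0,N)\ge\kappa\psi(\ell')+\kappa\psi(m)-\frac{2\sqrt{\kappa\psi(m)}}{\log D}.
\]
Since $\psi(m)\le2\log D$ and $\kappa\log D\ge\eps_*/8$, the subtracted term is at most $8\kappa/\sqrt{\eps_*}$. Moreover,
$1\le N/(\ell'm)\le4(\log D)^{C_0+4}$. So \eqref{psi2} and \eqref{psi1} give
\[
E(0,N)\ge\kappa\Bigl(\psi(N)+\tfrac12\sqrt{\log m}-C\log\log D\Bigr).
\]
This is at least $\kappa\psi(N)$, because $m\ge\sqrt D$ and $D$ is large. The induction is complete, and Theorem~\ref{crit}
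shows that $c^{-1}$ is a P.S.\ number.

(b) This follows from (a) and Theorem \ref{crit}.

(c) We use Jensen's inequality as in \cite{Wa,LS}. By (a) and Lemma \ref{integ}, $I(A)<\infty$ for some $A$. Define $b_0$ by
$1+2b_0=e^A$. The L\'evy measure of $\{Y_t\}$ dominates $b_0a\nu_0$ for some probability measure $\nu_0$ that vanishes near $0$. Let
$e^{-\Psi}$ be the characteristic function of $Y_1$. Splitting the integral at the jump times of $\{N_t\}$, we see that its
characteristic function is $\prod_{j\ge0}\widehat\rho(c^{-j}z)$, where $\widehat\rho=a/(a+\Psi)$. With
$s(z)=\int\sin^2(uz/2)\,\nu_0(du)\in[0,1]$, we have
\[
|\widehat\rho(z)|\le(1+2b_0s(z))^{-1}\le e^{-As(z)}.
\]
By Jensen's inequality, the modulus of the product has integral at most $2\pi I(A)\int|u|^{-1}\nu_0(du)$, which is finite.
This proves (c).

It remains to verify condition (D) in the three cases listed. Let $\beta$ be a real algebraic integer of degree $d$ with
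$M(\beta)\le c+1$. We may assume that $\beta$ is close to $c$.

Let $c=e^\gamma$. Write $h$ for the absolute logarithmic Weil height, and let $k=[\Q(\beta,\gamma):\Q]$. Theorem 1 of \cite{NW},
with the parameters $\theta=\gamma$ and $E=e$ there, states that for $\lambda\ge\max\{h(\beta),1/k\}$,
\begin{align*}
-\log|e^\gamma-\beta|\le211k&\bigl(h(\gamma)+\log\lambda+4\log k+2\log\max\{1,\gamma\}+12\bigr)\\
&\times(k\lambda+2e\gamma+6)\bigl(3.3k\log(k+2)+1\bigr).
\end{align*}
Here $d\le k\le Cd$ and $h(\beta)=d^{-1}\log M(\beta)$, so we can take $\lambda=C/d$. The right-hand side is then at most
$Cd^2(\log3d)^2$.

Let $c$ be transcendental and algebraic over $\Q(\pi)$. Then $P(c,\pi)=0$ for an irreducible $P\in\Z[z_1,z_2]$ of positive degree
in $z_2$, and $\partial P/\partial z_2$ does not vanish at $(c,\pi)$. The implicit function theorem gives a real $\zeta$ with
$P(\beta,\zeta)=0$ and $|\pi-\zeta|\le C|c-\beta|$. The product of the polynomials $P(\beta',z_2)$ over the conjugates $\beta'$ of
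$\beta$ is a nonzero integer polynomial. Its degree is at most $Cd$, and its length (the sum of the absolute values of the coefficients) is
at most $C^d$. Bounds of the same form follow for the minimal polynomial of $\zeta$. Theorem 2 of \cite{NW} states that a real
algebraic $\zeta$ of degree $k$ and length at most $L$, where $L\ge3$, satisfies
\[
-\log|\pi-\zeta|\le1.2\cdot10^6\,k(\log L+k\log k)(1+\log k).
\]
Again we obtain $-\log|c-\beta|\le Cd^2(\log3d)^2$.

Finally, let $c$ be algebraic and neither a P.V.\ number nor a Salem number. Then either $c$ is not an algebraic integer or
$M(c)>c$. For large $C_0$, the number $\beta$ in \eqref{D} is therefore different from $c$, and Liouville's inequality gives
$|c-\beta|\ge C^{-d}$.
\end{proof}

\begin{example}
(a) Let $\{N_t\}$ and $\{Y_t\}$ be independent Poisson processes with rates $a$ and $b$. Combining Theorem \ref{main} with
Theorem 3.6(a) and Example 3.7(a) of \cite{LS}, we find a number $q_1$ with $1-\log2\le q_1<1$ such that the law of
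$\int_0^\infty e^{-N_{t-}}\,dY_t$ is continuous-singular for $b/(a+b)<q_1$ and absolutely continuous for $b/(a+b)>q_1$. The
inequality $q_1<1$ is the part supplied here.

(b) Let $c=e$ or $c=\pi$, and let $q>0$ and $r\le pq$. Then $\mu_{c,q,r}$ is infinitely divisible by Theorem~2.2 of \cite{LS}. Since
$c^{-1}$ is a P.S.\ number, Theorem 3.4 of \cite{LS} shows that the associated L\'evy process has a continuous-singular law at all
small times and a bounded continuous density at all large times.
\end{example}

\end{document}
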